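\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bc}{\overline{\mathbb{B}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\it {\Large Symmetry breaking for positive solutions of higher order semilinear boundary value problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the autonomous equation $(-\Delta)^mu=f(u)$.
For $m=1$, the theorems of Gidas, Ni and Nirenberg and of Serrin give radial symmetry for every Lipschitz nonlinearity.
We show that both theorems fail for every $m\geq2$ in every dimension $n\geq2$, even for polynomial $f$.
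The Dirichlet problem in a ball, and for $m=2$ also the Navier problem, can have a positive nonradial solution; this answers a question left open by Sweers.
Moreover, the overdetermined Dirichlet problem can have a positive solution in a strictly convex domain which is not a ball.
The proofs combine integral identities for the linearized operator with an asymptotic formula for the effect of a thin wrinkle in a radial solution.
\end{abstract}

\section{Introduction}

The subject of this paper is the semilinear polyharmonic equation
\begin{equation}
\label{eq}
 (-\Delta)^mu=f(u),\quad u>0\quad\text{in } \Omega,
\end{equation}
where $\Omega\subset\R^n$ ($n\geq2$) is a bounded domain with outer unit normal $\nu$.
We impose the Dirichlet condition
\begin{equation}
\label{dirichlet}
 u=\frac{\partial u}{\partial\nu}=\dots=\frac{\partial^{m-1}u}{\partial\nu^{m-1}}=0\quad\text{on } \partial\Omega
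\end{equation}
or, when $m=2$, alternatively the Navier condition
\begin{equation}
\label{navier}
 u=\Delta u=0\quad\text{on } \partial\Omega.
\end{equation}
We ask two questions.
Must $u$ be radial when $\Omega$ is the unit ball $\B$?
Must $\Omega$ be a ball when a solution to \eqref{eq} and \eqref{dirichlet} also satisfies
\begin{equation}
\label{od}
 \frac{\partial^mu}{\partial\nu^m}=c\quad\text{on } \partial\Omega
\end{equation}
for a constant $c$?

For $m=1$ and locally Lipschitz $f$ both answers are affirmative, by the theorems of Gidas, Ni and Nirenberg \cite{GNN} and Serrin \cite{Serrin}.
The method of moving planes used there requires no sign or monotonicity condition on $f$.
It does require the positivity of $u$, and Ruiz \cite{Ruiz} found by bifurcation that Serrin's theorem is false for sign-changing solutions.

For $m\geq2$, the known symmetry theorems restrict the nonlinearity.
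Troy \cite{Troy} extended the method of moving planes to cooperative systems, which covers \eqref{navier} for nonnegative nondecreasing $f$.
Berchio, Gazzola and Weth \cite{BGW} used estimates for the Green function of the ball to prove radial symmetry under \eqref{dirichlet}, provided that $f$ is continuous and nondecreasing with $f(0)\geq0$; see also \cite{GGS}.
They also gave examples of symmetry breaking, but for equations with a weight depending on $x$.
For the overdetermined problem with $f\equiv1$, Bennett \cite{Bennett} proved that $\Omega$ is a ball when $m=2$, by extending an argument of Weinberger \cite{Weinberger}.
Payne and Schaefer \cite{PS} conjectured the same for $m=3$, and Xia \cite{Xia} confirmed this in the plane.

The conjecture that the theorem of \cite{GNN} holds for $m=2$ and general $f$, under \eqref{dirichlet} or \eqref{navier}, was examined by Sweers \cite{Sweers}.
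He showed by an ordinary differential equation example that a positive radial solution need not be radially decreasing, and he left open whether a positive solution must be radial.
Gazzola and Sperone \cite{GS} returned to these questions, with emphasis on the conformal dimension $n=2m$.
To our knowledge the symmetry question has remained open.
Our first result answers it in the negative.
Here and below, $u_0$ is the solution in $\B$ for $f\equiv1$ under the boundary condition in question.

\begin{theorem}
\label{thm-ball}
Let $m\geq2$, $n\geq2$ and $\varepsilon>0$.
There is a polynomial $f$ with $f(0)>0$ such that \eqref{eq} and \eqref{dirichlet} with $\Omega=\B$ have a solution $u\in C^\infty(\Bc)$ which is not radially symmetric.
It can be chosen to satisfy
\begin{equation*}
 x\cdot\nabla u<0\quad\text{in } \B\setminus\{0\},\qquad \|u-u_0\|_{C^{m-1}(\Bc)}<\varepsilon.
\end{equation*}
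For $m=2$, the same is true with \eqref{dirichlet} replaced by \eqref{navier}.
\end{theorem}

Serrin's theorem fails in the same range of orders and dimensions.

\begin{theorem}
\label{thm-od}
Let $m\geq2$, $n\geq2$, $k\geq2m$ and $\varepsilon>0$.
There are a polynomial $f$ with $f(0)>0$ and a function $h$ with $\|h\|_{C^k(\partial\B)}<\varepsilon$ such that the domain $\Omega$ enclosed by $\{(1+h(x))x\mid x\in\partial\B\}$ is strictly convex, is not a ball, and admits a solution $u\in C^k(\overline\Omega)$ to \eqref{eq}, \eqref{dirichlet} and \eqref{od} with $c\neq0$.
\end{theorem}

Our nonlinearities change sign, and our solutions lie near radial ones.
For the biharmonic problems in the ball, the second feature forces the first, as the next result shows.
No monotonicity of $f$ is assumed in it.

\begin{theorem}
\label{thm-rigid}
Let $m=2$, $f\in C^\infty(\R)$, and let $u$ be a radial solution to \eqref{eq} in $\B$ under \eqref{dirichlet} or \eqref{navier}, with $f(u)\geq0$ in $\B$.
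Then there is $\varepsilon>0$ with the following property.
If $\tilde f\in C^1(\R)$, and $\tilde u\in C^4(\Bc)$ solves $\Delta^2\tilde u=\tilde f(\tilde u)$ under the same boundary condition with $\|\tilde f'(\tilde u)-f'(u)\|_{L^\infty(\B)}<\varepsilon$, then $\tilde u$ is radial.
\end{theorem}

\begin{remark}
{\rm
Theorem \ref{thm-rigid} is local, and we do not decide whether all solutions are radial when $f\geq0$.
Likewise, Theorem \ref{thm-od} does not concern the conjecture of Payne and Schaefer, in which $f\equiv1$.
}
\end{remark}

The construction starts from the fact that a radially decreasing function determines an autonomous equation which it solves.
We add to $u_0$ a radial wrinkle of width $\delta$ and height of order $\delta^{m-1/2}$.
For $m\geq2$ this preserves monotonicity.
As $\delta\to0$, the wrinkle contributes to the linearized energy an explicit quadratic form of rank two with one negative direction, and this direction produces the nonradial solutions.
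The effect is of second order in the amplitude, as in Kapitza's averaging of a rapidly oscillating force \cite[\S30]{LL}.

Section \ref{sec-identity} contains the integral identities which compare different spherical harmonics, and the proof of Theorem \ref{thm-rigid}.
The wrinkled solutions are analyzed in Section \ref{sec-wrinkle}.
Theorems \ref{thm-ball} and \ref{thm-od} are then proved in Sections \ref{sec-ball} and \ref{sec-od}.

\section{Integral identities for the linearized problem}
\label{sec-identity}

We treat three cases together.
Each has an energy space $X$ and a constant $\kappa$:
\begin{center}
\begin{tabular}{llll}
 (D) & Dirichlet problem: & $X=H^m_0(\B)$, & $\kappa=0$;\\
 (N) & Navier problem, $m=2$: & $X=H^2\cap H^1_0(\B)$, & $\kappa=1-n$;\\
 (S) & overdetermined problem: & $X=H^m\cap H^{m-1}_0(\B)$, & $\kappa=m(m+1)/2$.
\end{tabular}
\end{center}
In cases (D) and (S), $u_0$ is a positive multiple of $(1-r^2)^m$, where $r=|x|$.
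In case (N) it is determined by $-\Delta u_0=(1-r^2)/(2n)$ and $u_0(1)=0$.
In all cases $p_0:=-u_0'$ is positive on $(0,1)$, and $u_0''(0)<0$.

Define
\begin{equation*}
 E(\phi):=\int_\B|D^m\phi|^2\,dx-\kappa\int_{\partial\B}(\partial_r^{m-1}\phi)^2\,dS,\qquad \mathcal B:=\partial_r^m-\kappa\,\partial_r^{m-1},
\end{equation*}
where $D^m\phi$ is the full tensor of derivatives of order $m$.
A quadratic form and its bilinear form are denoted by the same letter.
For $\psi\in X$ we have $D^{m-1}\psi=(\partial_r^{m-1}\psi)\,\nu^{\otimes(m-1)}$ on $\partial\B$, and the lower derivatives vanish there.
Integration by parts therefore gives
\begin{equation}
\label{green}
 E(\phi,\psi)=\int_\B\psi\,(-\Delta)^m\phi\,dx+\int_{\partial\B}(\mathcal B\phi)\,\partial_r^{m-1}\psi\,dS
\end{equation}
for $\phi\in X\cap C^{2m}(\Bc)$ and $\psi\in X$.
In case (N), $\mathcal B\phi=\Delta\phi$ on $\partial\B$.
For $m=2$ it follows that $E(\phi)=\int_\B(\Delta\phi)^2\,dx$ in cases (D) and (N).
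Since the boundary term in $E$ is compact, $E$ is weakly lower semicontinuous on $X$, and $\|\phi\|_{H^m}^2\leq C(E(\phi)+C\|\phi\|_{L^2}^2)$.

Let $Y_\ell$ be a spherical harmonic of degree $\ell$, normalized in $L^2(\partial\B)$, and let $X_\ell$ consist of the functions $\phi(r)Y_\ell$ in $X$.
Smooth functions are dense in $X_\ell$, and their profiles $\phi$ are $r^\ell$ times smooth radial functions.
On profiles the Laplacian acts as
\begin{equation*}
 \Delta_\ell:=\partial_r^2+\frac{n-1}{r}\partial_r-\frac{\ell(\ell+n-2)}{r^2},
\end{equation*}
and $\partial_r\Delta_0=\Delta_1\partial_r$.
For a smooth radial potential $V$ we put
\begin{equation}
\label{Q}
 Q(\phi):=E(\phi)-\int_\B V\phi^2\,dx,\qquad \lambda_\ell:=\min\{Q(\phi)\mid\phi\in X_\ell,\ \|\phi\|_{L^2}=1\}.
\end{equation}
By \eqref{green}, the expansion in spherical harmonics is orthogonal for $Q$.

\begin{lemma}
\label{lem-shift}
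If $\phi Y_{\ell+2}\in X$ is smooth, then
\begin{equation}
\label{shift}
 Q(\phi Y_{\ell+2})=Q(\phi Y_\ell)+2m(2\ell+n)\int_\B\left|D^{m-1}\left(r^{-1}\phi Y_{\ell+1}\right)\right|^2dx.
\end{equation}
Consequently $\lambda_{\ell+2}\geq\lambda_\ell+c_0$, where $c_0>0$ depends only on $m$ and $n$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}
\label{operator}
 (-\Delta_{\ell+2})^m=(-\Delta_\ell)^m+2m(2\ell+n)\,r^{-1}(-\Delta_{\ell+1})^{m-1}r^{-1}.
\end{equation}
It suffices to test this on the powers $r^\mu$.
Since $-\Delta_\ell r^\mu=(\ell-\mu)(\mu+\ell+n-2)r^{\mu-2}$, the operator $r^{-1}(-\Delta_{\ell+1})^{m-1}r^{-1}$ sends $r^\mu$ to
\begin{equation*}
 r^{\mu-2m}\prod_{j=1}^{m-1}(\ell-\mu+2j)(\mu+\ell+n-2j).
\end{equation*}
The operators $(-\Delta_{\ell+2})^m$ and $(-\Delta_\ell)^m$ give the same expression multiplied by $(\ell-\mu+2m)(\mu+\ell+n)$ and $(\ell-\mu)(\mu+\ell+n-2m)$, respectively.
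These two factors differ by $2m(2\ell+n)$, which proves \eqref{operator}.

The functions $\phi Y_\ell\in X$ and $r^{-1}\phi Y_{\ell+1}\in H_0^{m-1}(\B)$ are smooth, and the boundary term in \eqref{green} does not depend on the degree.
Hence \eqref{operator} yields \eqref{shift}.
The last assertion follows from Poincar\'e's inequality and $|r^{-1}\phi|\geq|\phi|$.
\end{proof}

\begin{lemma}
\label{lem-base}
In each case, $E$ is an inner product on $X_2$ whose norm is equivalent to that of $H^m$.
In case (S), the function $K:=rp_0Y_2\in X_2$ is $E$-orthogonal to $H_0^m(\B)$.
\end{lemma}

\begin{proof}
Only (S) needs an argument.
Here $K$ is a multiple of $(1-r^2)^{m-1}r^2Y_2$.
Thus $(-\Delta)^mK=0$ and $X_2=(X_2\cap H_0^m)\oplus\R K$.
On $\partial\B$ we have $\partial_r^mK=\frac12m(m+3)\partial_r^{m-1}K$, that is, $\mathcal BK=m\,\partial_r^{m-1}K$.
By \eqref{green} the sum is $E$-orthogonal and $E(K)>0$.
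\end{proof}

The proof of Theorem \ref{thm-rigid} uses a fourth order identity of Picone type (compare \cite{Dunninger}), applied to the radial derivative of the solution.

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
The solution $u$ is smooth.
Set $V:=f'(u)$ and $p:=-u'$, so that $\Delta_1^2p=Vp$.
As $\Delta^2u\geq0$, we have $-\Delta_1p=(\Delta u)'\geq0$.
In case (D) the nondecreasing function $\Delta u$ has mean zero, so $\Delta u(0)<0<\Delta u(1)$.
In case (N) we have $\Delta u(0)<0=\Delta u(1)$.
Integrating, we find that $p>0$ on $(0,1)$ and $p'(0)>0$.
Moreover, $p$ has a simple zero at $r=1$ in case (D), while $p(1)>0$ in case (N).

Let $\phi Y_1$ be a minimizer for $\lambda_1$; it is smooth.
By the above, $\eta:=\phi/p$ is a smooth radial function on $\Bc$ with $\eta(1)=0$.
With
\begin{equation*}
 J:=p\Delta_0\eta+2p'\eta'=\frac{(r^{n-1}p^2\eta')'}{r^{n-1}p},
\end{equation*}
we have $\Delta_1\phi=\eta\Delta_1p+J$ and $\Delta_1(\eta^2p)=\eta^2\Delta_1p+2\eta J+2p(\eta')^2$.
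Testing the equation for $pY_1$ with $\eta^2pY_1\in H^2_0(\B)$, we obtain
\begin{align*}
 \lambda_1&=\int_0^1\left\{(\Delta_1\phi)^2-\Delta_1p\,\Delta_1(\eta^2p)\right\}r^{n-1}dr\\
 &=\int_0^1\left\{J^2+2p\,(\Delta u)'(\eta')^2\right\}r^{n-1}dr.
\end{align*}
If $J\equiv0$, then $\eta$ is constant, hence zero, which is impossible.
So $\lambda_1>0$.

Next let $\ell\geq2$, let $\phi Y_\ell\in X$ be smooth, and put $\mu:=\ell(\ell+n-2)-(n-1)\geq n+1$.
Then $\phi Y_1\in C^{1,1}(\Bc)$ belongs to $X_1$.
Since $\Delta_\ell=\Delta_1-\mu r^{-2}$, integration by parts gives
\begin{equation*}
 Q(\phi Y_\ell)-Q(\phi Y_1)=\mu\int_0^1\left\{\frac{2(\phi')^2}{r^2}+(4n-10+\mu)\frac{\phi^2}{r^4}\right\}r^{n-1}dr\geq0.
\end{equation*}
Therefore $Q(\psi)\geq\lambda_1\|\psi\|_{L^2}^2$ for every $\psi\in X$ whose spherical means vanish.

Take $\varepsilon:=\lambda_1$.
For a rotation $O$, the function $\psi:=\tilde u\circ O-\tilde u$ has vanishing spherical means and satisfies the boundary condition.
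It solves $\Delta^2\psi=W\psi$ with $W:=\int_0^1\tilde f'(\tilde u+\theta\psi)\,d\theta$.
If $O$ is near the identity, then $\|W-V\|_{L^\infty}<\lambda_1$, and $Q(\psi)=\int_\B(W-V)\psi^2\,dx$ forces $\psi=0$.
Such rotations generate $SO(n)$, so $\tilde u$ is radial.
\end{proof}

\section{Radial solutions with a wrinkle}
\label{sec-wrinkle}

From now on, all function spaces consist of functions invariant under $O(n-1)\times O(1)$.
Up to a factor, there is one invariant spherical harmonic $Y_\ell$ for each even $\ell$, and there is none for odd $\ell$.
Thus $X=X_0\oplus X_2\oplus X_4\oplus\cdots$.
In this section we identify an element of $X_2$ with its profile.

Fix $r_0\in(0,1)$, $T_0>0$ and $w\in C_c^\infty((1,2))$ with
\begin{equation}
\label{normalization}
 m\,r_0^{n-1}\int_\R|w^{(m)}(y)|^2\,dy=1.
\end{equation}
For small $\delta>0$ and $0\leq t\leq T_0$, define
\begin{equation*}
 s:=r-r_0,\qquad w_\delta(r):=\delta^{m-1/2}w(s/\delta),\qquad u_t:=u_0-tw_\delta.
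\end{equation*}
For each $j\geq0$,
\begin{equation}
\label{scaling}
 \|w_\delta^{(j)}\|_{L^2}=O(\delta^{m-j}),\qquad\|w_\delta^{(j)}\|_{L^\infty}=O(\delta^{m-j-1/2}).
\end{equation}
In particular, $\|u_t-u_0\|_{C^{m-1}}=O(\delta^{1/2})$.
Because $m\geq2$, the function
\begin{equation*}
 p:=-u_t'=p_0+q,\qquad q:=tw_\delta',
\end{equation*}
is positive on $(0,1)$ for small $\delta$.
We can therefore define $f_t$ on the range of $u_t$ by
\begin{equation*}
 f_t(u_t)=(-\Delta)^mu_t.
\end{equation*}
It equals $1$ near both ends of this range, and we extend it by $1$.
Then $f_t(\xi)$ is a smooth function of $(t,\xi)\in[0,T_0]\times\R$.

Put $A:=(-\Delta_1)^m$.
Differentiating the equations for $u_0$ and $u_t$ in $r$ gives $Ap_0=0$ and
\begin{equation}
\label{potential}
 V_t:=f_t'(u_t)=\frac{Aq}{p}.
\end{equation}
We write $Q_t$ and $\lambda_\ell(t)$ for the quantities \eqref{Q} with $V=V_t$.

The potential $V_t$ is very large for small $\delta$, but $Q_t$ has a limit after a change of variables.
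Every $\chi\in X_2$ can be written uniquely as
\begin{equation*}
 \chi=(a+bs)p_0+\rho,\qquad\rho(r_0)=\rho'(r_0)=0.
\end{equation*}
The coefficients $a=(\chi/p_0)(r_0)$ and $b=(\chi/p_0)'(r_0)$ are bounded linear functionals on $X_2$.
Set
\begin{align*}
 S\chi&:=\chi+(a+bs)q+b\omega,\qquad\omega:=-2mt\,w_\delta,\\
 M(\chi)&:=(n+1)\frac{a^2}{r_0^2}-(2m+1)b^2.
\end{align*}
The function $S\chi-\chi$ is supported in $(r_0+\delta,r_0+2\delta)$.
Hence $S$ preserves $a$ and $b$, and it is an isomorphism of $X_2$, and of $X_2\cap H_0^m$, with inverse $2\,{\rm Id}-S$.

\begin{proposition}
\label{prop-limit}
There is $C>0$ such that
\begin{equation*}
 \left|Q_t(S\chi)-E(\chi)-t^2M(\chi)\right|\leq C\delta^{1/2}E(\chi)
\end{equation*}
for all $\chi\in X_2$, all $t\in[0,T_0]$ and all small $\delta>0$.
\end{proposition}

\begin{proof}
Assume that $E(\chi)=1$.
By Lemma \ref{lem-base}, $a$ and $b$ are bounded, and so are the $H^m$-norms of $\chi$ and $\rho$ on a fixed interval around $r_0$.
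Write
\begin{equation*}
 \langle\phi_1,\phi_2\rangle:=\int_0^1\phi_1\phi_2\,r^{n-1}dr,\qquad g:=a+bs,\qquad\psi:=gq+b\omega=aq+b(sq+\omega).
\end{equation*}
By \eqref{scaling},
\begin{equation}
\label{sizes}
 \|q\|_{H^j}=O(\delta^{m-1-j}),\qquad\|sq+\omega\|_{H^j}=O(\delta^{m-j}).
\end{equation}
Since $-\Delta_2=-\Delta_1+(n+1)r^{-2}$, the operator $R:=(-\Delta_2)^m-A$ has order $2m-2$ and principal part $m(n+1)r^{-2}(-\partial_r^2)^{m-1}$.
As $\psi$ is smooth and compactly supported,
\begin{gather*}
 Q_t(S\chi)-E(\chi)=\langle2\chi+\psi,R\psi\rangle+I,\\
 I:=\langle2\chi+\psi,A\psi\rangle-\langle V_t,(\chi+\psi)^2\rangle.
\end{gather*}
Integrating by parts and using \eqref{normalization} and \eqref{sizes}, we get $\langle\chi,R\psi\rangle=O(\|\psi\|_{H^{m-2}})=O(\delta)$ and
\begin{equation*}
 \langle\psi,R\psi\rangle=m(n+1)r_0^{n-3}a^2\int|q^{(m-1)}|^2\,dr+O(\delta)=(n+1)\frac{t^2a^2}{r_0^2}+O(\delta).
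\end{equation*}
It remains to show that $I=-(2m+1)t^2b^2+O(\delta^{1/2})$.

The operator $A$ is symmetric for $\langle\cdot,\cdot\rangle$.
So the commutator $A':=As-sA$ is antisymmetric, and its principal part is $2m(-1)^m\partial_r^{2m-1}$.
We have
\begin{equation*}
 A\psi=gAq+be,\qquad e:=A'q+A\omega=t\,(A'\partial_r-2mA)w_\delta.
\end{equation*}
The operator $A'\partial_r-2mA$ has order at most $2m-1$; this is the reason for the choice of $\omega$.
Next, $\chi+\psi=gp+\zeta$ with $\zeta:=\rho+b\omega$.
Using \eqref{potential}, we compute
\begin{align*}
 \langle2\chi+\psi,A\psi\rangle&=\langle Aq,2g^2p_0+g^2q+2g\rho+bg\omega\rangle+b\langle2\chi+\psi,e\rangle,\\
 \langle V_t,(\chi+\psi)^2\rangle&=\langle Aq,g^2p_0+g^2q+2g\rho+2bg\omega\rangle+\langle V_t,\zeta^2\rangle.
\end{align*}
Antisymmetry of $A'$ gives $\langle q,e\rangle=\langle Aq,\omega\rangle$.
Subtracting, we arrive at the exact identity
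\begin{equation}
\label{exact}
 I=\langle q,A(g^2p_0)\rangle+b\langle2\chi+b(sq+\omega),e\rangle-b^2\langle Aq,s\omega\rangle-\langle V_t,\zeta^2\rangle.
\end{equation}

The first term is $O(\|q\|_{L^2})=O(\delta)$.
In the second, $2\chi+b(sq+\omega)$ is bounded in $H^m$ near $r_0$, so this term is $O(\|w_\delta\|_{H^{m-1}})=O(\delta)$.
In the third we substitute $s=\delta y$ and obtain
\begin{align*}
 -\langle Aq,s\omega\rangle&=2mt^2r_0^{n-1}\int_\R w^{(m+1)}\left(yw^{(m)}+mw^{(m-1)}\right)dy+O(\delta)\\
 &=-2mt^2r_0^{n-1}\left(\frac12+m\right)\int_\R|w^{(m)}|^2\,dy+O(\delta)\\
 &=-(2m+1)t^2+O(\delta).
\end{align*}

For the last term in \eqref{exact}, let $\Pi$ be the Taylor polynomial of $\rho$ of degree $m-1$ at $r_0$.
Its coefficients are bounded, and it has no constant or linear term.
Taylor's formula and \eqref{scaling} show that, for $0\leq s\leq2\delta$,
\begin{gather*}
 \zeta-\Pi=O(\delta^{m-1/2}),\qquad\zeta=O(\delta^{3/2}),\qquad\zeta^2-\Pi^2=O(\delta^{m+1}),\\
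 q=O(\delta^{m-3/2}),\qquad Aq=O(\delta^{-m-3/2}).
\end{gather*}
Since $1/p=1/p_0-q/(p_0p)$ and $q$ is supported in this interval,
\begin{align*}
 \langle V_t,\zeta^2\rangle&=\left\langle q,A\frac{\Pi^2}{p_0}\right\rangle+\left\langle Aq,\frac{\zeta^2-\Pi^2}{p_0}\right\rangle-\left\langle qAq,\frac{\zeta^2}{p_0p}\right\rangle\\
 &=O(\delta)+O(\delta^{1/2})+O(\delta).\qedhere
\end{align*}
\end{proof}

The limit form $E+t^2M$ ceases to be positive on $X_2$ at $t=\tau$, and on $X_2\cap H_0^m$ at $t=\tau_0$, where
\begin{equation*}
 \frac1{\tau^2}:=\max_{0\neq\chi\in X_2}\frac{-M(\chi)}{E(\chi)},\qquad\frac1{\tau_0^2}:=\max_{0\neq\chi\in X_2\cap H^m_0}\frac{-M(\chi)}{E(\chi)}.
\end{equation*}
These maxima are positive, because one can have $a=0\neq b$, and they are attained, because $M$ has finite rank.
Clearly $\tau\leq\tau_0$.
The following strict inequality will ensure that the boundary moves in Theorem \ref{thm-od}.

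\begin{lemma}
\label{lem-threshold}
In case (S), $\tau<\tau_0$ if $r_0$ is sufficiently close to $1$.
\end{lemma}

\begin{proof}
Put $d:=1-r_0<1/2$; the constants in this proof do not depend on $d$.
For $\chi=(r-r^3)p_0\in X_2\cap H_0^m$ we have $a\to0$ and $b\to-2$ as $d\to0$.
Hence $\tau_0^{-2}$ stays bounded away from zero.

Suppose that $\tau=\tau_0$, and let $\chi\in X_2\cap H_0^m$ be a maximizer with $E(\chi)=1$.
The form $E+\tau^2M$ is nonnegative on $X_2$ and vanishes at $\chi$, so $E(\chi,K)+\tau^2M(\chi,K)=0$.
By Lemma \ref{lem-base}, $M(\chi,K)=0$.
Since $a(K)=r_0$ and $b(K)=1$, the coefficients of $\chi$ satisfy
\begin{equation*}
 (2m+1)b=(n+1)a/r_0.
\end{equation*}
The Dirichlet condition gives $|\chi(r_0)|\leq Cd^{m-1/2}$, while $p_0(r_0)\geq d^{m-1}/C$.
Thus $a^2\leq Cd$, and $\tau_0^{-2}\leq(2m+1)b^2\leq Cd$.
This is impossible for small $d$.
\end{proof}

We now fix the parameters.
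In cases (D) and (N) we take $r_0=1/2$ and any $T_0>\tau$.
In case (S) we take $r_0$ as in Lemma \ref{lem-threshold} and $\tau<T_0<\tau_0$.

\begin{proposition}
\label{prop-spectrum}
For each sufficiently small $\delta>0$ there are $T\in(0,T_0]$, $z\in X_2\cap C_c^\infty(\B)$ and an integer $j_0\geq0$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $Q_0$ is positive definite on $X_2$, and $Q_T$ takes a negative value on $X_2$.
\item For $0\leq t\leq T$, $Q_t$ is positive definite on the space of $\phi\in X$ with
\begin{equation*}
 \int_\B z\phi\,dx=0,\qquad\int_\B u_t^j\phi\,dx=0\quad(0\leq j\leq j_0).
\end{equation*}
\item In case (S), $Q_t$ is positive definite on $X_2\cap H_0^m$ for $0\leq t\leq T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\delta$ small.
Proposition \ref{prop-limit} gives $\lambda_2(T_0)<0$ and assertion (iii) on all of $[0,T_0]$.
It also shows that $Q_t$ is positive definite on $\{\chi\in X_2\mid b(\chi)=0\}$, since $M\geq0$ there.
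The function $\lambda_2$ is continuous, and $\lambda_2(0)>0$ by Lemma \ref{lem-base}.
We can thus choose $T$ such that $\lambda_2(T)<0$ and $\lambda_2>-c_0$ on $[0,T]$.
Then (i) holds, and Lemma \ref{lem-shift} shows that $Q_t$ is positive definite on $X_4,X_6,\dots$ for $t\leq T$.
It remains to prove (ii) on $X_2$ and on $X_0$.

The functionals $\phi\mapsto\int_\B z\phi\,dx$ with $z\in X_2\cap C_c^\infty(\B)$ separate the points of the Hilbert space $X_2$, so they are dense in its dual.
Choose $z_i$ for which they converge to $b$.
If no $z_i$ were suitable, there would be $t_i\in[0,T]$ and $\phi_i\in X_2$ with
\begin{equation*}
 \|\phi_i\|_{L^2}=1,\qquad\int_\B z_i\phi_i\,dx=0,\qquad Q_{t_i}(\phi_i)\leq0.
\end{equation*}
Along a subsequence, $t_i\to t$ and $\phi_i\to\phi$ weakly in $H^m$ and strongly in $L^2$.
Then $\phi\neq0$, $b(\phi)=0$ and $Q_t(\phi)\leq0$, a contradiction.

If no $j_0$ were suitable, the same compactness argument would give $t\in[0,T]$ and a nonzero radial $\phi$ orthogonal to all powers of $u_t$.
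This is impossible, because $u_t$ is strictly decreasing in $r$, so that polynomials in $u_t$ are dense in $C([0,1])$.
\end{proof}

\section{Nonradial solutions in the ball}
\label{sec-ball}

Fix $\delta$ so small that Proposition \ref{prop-spectrum} applies and $\|u_t-u_0\|_{C^{m-1}}<\varepsilon/2$ for $t\leq T_0$.
Fix also $\alpha\in(0,1)$ and an integer $k\geq0$.
The linearized operator may have a radial kernel.
We compensate for it by adding an unknown polynomial to the nonlinearity, which keeps the equation autonomous.

\begin{lemma}
\label{lem-linear}
Let $0\leq t\leq T$.
Consider the following problem for $\phi\in X\cap C^{2m+k,\alpha}(\Bc)$, $\beta\in\R^{j_0+1}$ and $\gamma\in\R$:
\begin{gather*}
 (-\Delta)^m\phi-V_t\phi-\sum_{j=0}^{j_0}\beta_ju_t^j-\gamma z=g_1\quad\text{in } \B,\\
 \int_\B z\phi\,dx=\sigma,\qquad\int_\B u_t^j\phi\,dx=\sigma_j\quad(0\leq j\leq j_0),
\end{gather*}
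with $\mathcal B\phi=0$ on $\partial\B$ in case (N), and $\mathcal B\phi=g_2$ on $\partial\B$ in case (S).
It has a unique solution for all $g_1\in C^{k,\alpha}(\Bc)$, $g_2\in C^{m+k,\alpha}(\partial\B)$ and $\sigma,\sigma_j\in\R$.
The same holds in the class of radial functions, if $\gamma z$ and the condition involving $z$ are omitted.
\end{lemma}

\begin{proof}
The boundary conditions satisfy the complementing condition.
This is classical for (D).
For (N) and (S) it holds because $y^{m-1}e^{-y}$ has a nonzero derivative of order $m$ at $y=0$.
By \eqref{green}, the boundary value problem for $(-\Delta)^m-V_t$ is formally self-adjoint.
It is therefore Fredholm of index zero between the given H\"older spaces (see \cite{ADN} and \cite[Chapter 2]{GGS}).
Adding equally many scalar unknowns and scalar equations does not change the index.
If all data vanish, then \eqref{green} gives $Q_t(\phi)=0$, so $\phi=0$ by Proposition \ref{prop-spectrum} (ii).
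Then $\beta=0$ and $\gamma=0$, since $z,1,u_t,\dots,u_t^{j_0}$ are linearly independent.
The radial case is identical.
\end{proof}

Let $(\phi_t,\dot\beta_t,\dot\gamma_t)$ be the solution for $\sigma=1$, all other data being zero.
Projecting onto $X_2$ and using uniqueness, we see that $\phi_t\in X_2$ and $\dot\beta_t=0$.
Thus $Q_t(\phi_t,\psi)=\dot\gamma_t\int_\B z\psi\,dx$ for $\psi\in X$.
In particular $\dot\gamma_t=Q_t(\phi_t)$, and $X_2$ is the $Q_t$-orthogonal sum of $\R\phi_t$ and a hyperplane on which $Q_t$ is positive definite.
Proposition \ref{prop-spectrum} (i) now gives
\begin{equation}
\label{signs}
 \dot\gamma_0>0>\dot\gamma_T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-ball}]
We are in case (D) or (N).
Let $\Lambda:=[-1,u_0(0)+1]$.
For parameters $t\in[0,T]$, $F\in C^{k+3}(\Lambda)$ and $\sigma\in\R$, consider the system
\begin{equation}
\label{system}
\left\{
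\begin{aligned}
 &(-\Delta)^mu=F(u)+\sum_{j=0}^{j_0}\beta_ju^j+\gamma z\quad\text{in } \B,\\
 &\int_\B z\,(u-u_t)\,dx=\sigma,\qquad\int_\B u_t^j\,(u-u_t)\,dx=0\quad(0\leq j\leq j_0).
\end{aligned}
\right.
\end{equation}
The unknowns are $\beta$, $\gamma$ and a function $u\in C^{2m+k,\alpha}(\Bc)$ satisfying the boundary condition.
For $F=f_t$ and $\sigma=0$ there is the solution $(u,\beta,\gamma)=(u_t,0,0)$.
The system is given by a $C^1$ map, and its linearization at this solution is the isomorphism of Lemma \ref{lem-linear}.

We apply the implicit function theorem along the compact interval $[0,T]$.
Whenever $\|F-f_t\|_{C^{k+3}}+|\sigma|$ is below a positive constant independent of $t$, it gives a unique solution near $(u_t,0,0)$.
This solution and its derivative in $\sigma$ depend continuously on $(t,F,\sigma)$.
The same argument applies in the radial class, so uniqueness shows that $u$ is radial and $\gamma=0$ when $\sigma=0$.
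Differentiating \eqref{system}, we also get $\partial_\sigma\gamma(t,f_t,0)=\dot\gamma_t$.

Choose a polynomial $P(t,\xi)$ such that $P_t:=P(t,\cdot)$ is close to $f_t$ in $C^{k+3}(\Lambda)$, uniformly in $t$.
If the approximation is good enough and $\sigma\neq0$ is small, then
\begin{equation*}
 \frac{\gamma(t,P_t,\sigma)}{\sigma}=\int_0^1\partial_\sigma\gamma(t,P_t,\theta\sigma)\,d\theta
\end{equation*}
is a continuous function of $t$ which is uniformly close to $\dot\gamma_t$.
By \eqref{signs}, it vanishes at some $t\in(0,T)$.
The corresponding function $u$ solves $(-\Delta)^mu=f(u)$ with the polynomial
\begin{equation}
\label{polynomial}
 f(\xi):=P_t(\xi)+\sum_{j=0}^{j_0}\beta_j\xi^j.
\end{equation}
It is smooth on $\Bc$ by elliptic regularity.
It is not radial, because $\int_\B zu\,dx=\sigma\neq0$.

By improving the approximation and reducing $|\sigma|$, we can make $\|u-u_t\|_{C^{2m}}$ and $|f(0)-1|$ as small as we wish.
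This gives $f(0)>0$ and $\|u-u_0\|_{C^{m-1}}<\varepsilon$.
It also gives $\partial_ru<0$ for $0<r<1$.
Indeed, near the origin this follows from $\nabla u(0)=0$, which holds by symmetry, and from $D^2u_t(0)<0$.
Near $\partial\B$ it follows from $u_t'(1)<0$ in case (N), and from Taylor's formula, \eqref{dirichlet} and $(-1)^mu_t^{(m)}(1)>0$ in case (D).
On the remaining compact set, $u_t'$ is negative uniformly in $t$.
Since $u=0$ on $\partial\B$, we conclude that $u>0$ in $\B$.
\end{proof}

\section{The overdetermined problem}
\label{sec-od}

We now work in case (S), with $k$ as in Theorem \ref{thm-od}.
Put $c:=u_0^{(m)}(1)\neq0$, and note that $u_0^{(m+1)}(1)=\kappa c$.
Let
\begin{equation*}
 \mathcal V:=C^{2m+k,\alpha}(\Bc)\cap H_0^m(\B),\qquad\mathcal H:=C^{m+k+1,\alpha}(\partial\B).
\end{equation*}
We extend each $h\in\mathcal H$ harmonically to $\B$, keeping the same letter.
For small $h$, the map $\Phi_h(x):=(1+h(x))x$ is a diffeomorphism of $\Bc$ onto the closure of a domain $\Omega_h$.
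To $(v,h)\in\mathcal V\times\mathcal H$ we associate $u:=v\circ\Phi_h^{-1}$, which satisfies \eqref{dirichlet} on $\partial\Omega_h$.

The function $h$ has $m-1$ fewer derivatives than $v$.
The harmonic extension prevents a loss of derivatives, in the manner of the regularizing diffeomorphisms used for water waves \cite{Lannes}.
We shall also combine $v$ and $h$ into one unknown, as Fall, Minlend and Weth \cite{FMW} did for a second order problem.

\begin{lemma}
\label{lem-pullback}
For every multi-index $\mu$ with $|\mu|\leq2m$, the map $(v,h)\mapsto(\partial^\mu u)\circ\Phi_h$ is smooth from a neighborhood of $\mathcal V\times\{0\}$ in $\mathcal V\times\mathcal H$ to $C^{k,\alpha}(\Bc)$.
In particular, $u\in C^{2m+k,\alpha}(\overline{\Omega_h})$.
Moreover,
\begin{equation*}
 \Psi_t(v,h):=v-h\,x\cdot\nabla u_t
\end{equation*}
is an isomorphism of $\mathcal V\times\mathcal H$ onto $X\cap C^{2m+k,\alpha}(\Bc)$, and
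\begin{equation}
\label{trace}
 \partial_r^{m-1}\Psi_t(v,h)=-ch\quad\text{on } \partial\B.
\end{equation}
\end{lemma}

\begin{proof}
Put $d:=1-|x|^2$ and $L:=m+k+1$.
The interior estimates for harmonic functions give $|D^{L+i}h|\leq Cd^{\alpha-i}\|h\|_{\mathcal H}$ for $i\geq1$.
Let $i\geq0$ and $0\leq j\leq L+i$.
By the Leibniz rule, the derivatives of $d^iD^jh$ of order $L+i-j+1$ are bounded by $Cd^{\alpha-1}\|h\|_{\mathcal H}$.
A function whose gradient is $O(d^{\alpha-1})$ belongs to $C^{0,\alpha}(\Bc)$, and so
\begin{equation}
\label{gain}
 \|d^iD^jh\|_{C^{L+i-j,\alpha}(\Bc)}\leq C\|h\|_{\mathcal H}.
\end{equation}

For $|\mu|\geq1$, the chain rule expresses $(\partial^\mu u)\circ\Phi_h$ as a sum of terms
\begin{equation*}
 G(D\Phi_h)\,D^jv\prod_lD^{1+i_l}\Phi_h,\qquad j\geq1,\quad i_l\geq1,\quad j+\sum_li_l=|\mu|,
\end{equation*}
where $G$ is smooth near the identity matrix.
The factors with $i_l\leq m$ belong to $C^{k,\alpha}$.
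At most one index exceeds $m$, say $i_l=m+i$, and in that case $j\leq m-i$.
Then $D^jv$ vanishes to order at least $i$ on $\partial\B$, so $v\mapsto d^{-i}D^jv$ is bounded from $\mathcal V$ to $C^{k,\alpha}$.
By \eqref{gain}, $h\mapsto d^iD^{1+m+i}\Phi_h$ is bounded from $\mathcal H$ to $C^{k,\alpha}$.
Each term is therefore the product of $G(D\Phi_h)$ and a bounded multilinear map, which proves the first assertion.

Finally, $x\cdot\nabla u_t$ is $d^{m-1}$ times a smooth function.
By \eqref{gain}, $\Psi_t$ maps boundedly into $X\cap C^{2m+k,\alpha}$.
Formula \eqref{trace} holds because $u_t=u_0$ near $\partial\B$.
Given $\phi\in X\cap C^{2m+k,\alpha}$, this formula determines $h\in\mathcal H$, and then $v=\phi+h\,x\cdot\nabla u_t$ lies in $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-od}]
On $\partial\B$ we have $D^mv=(\partial_r^mv)\,x^{\otimes m}$, and the lower derivatives of $v$ vanish.
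Hence
\begin{equation*}
 \mathcal N(v,h):=\frac{\partial^mu}{\partial\nu^m}\circ\Phi_h=(\partial_r^mv)\left|(D\Phi_h)^{-\mathsf T}x\right|^m,
\end{equation*}
which is a smooth map with values in $C^{m+k,\alpha}(\partial\B)$.
We replace \eqref{system} by the following system for $(v,h,\beta,\gamma)$:
\begin{equation}
\label{system-od}
\left\{
\begin{aligned}
 &\left((-\Delta)^mu\right)\circ\Phi_h=F(v)+\sum_{j=0}^{j_0}\beta_jv^j+\gamma z\quad\text{in } \B,\\
 &\mathcal N(v,h)=c\quad\text{on } \partial\B,\\
 &\int_\B z\,\Psi_t(v-u_t,h)\,dx=\sigma,\\
 &\int_\B u_t^j\,\Psi_t(v-u_t,h)\,dx=0\quad(0\leq j\leq j_0).
\end{aligned}
\right.
\end{equation}
By Lemma \ref{lem-pullback} it is given by a $C^1$ map.
For $F=f_t$ and $\sigma=0$ it has the solution $(u_t,0,0,0)$.

We linearize at this solution in a direction $(\dot v,\dot h)$, and put $\phi:=\Psi_t(\dot v,\dot h)$.
At a fixed interior point the variation of $u$ is $\phi$.
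Since $u_t$ solves its equation, the variation of $((-\Delta)^mu-f_t(u))\circ\Phi_h$ is $(-\Delta)^m\phi-V_t\phi$.
The variation of $\mathcal N$ is $\partial_r^m\dot v-mc(\dot h+\partial_r\dot h)$.
On $\partial\B$, the Leibniz rule gives
\begin{equation*}
 \partial_r^m(r\dot h\,u_t')=\kappa c\,\dot h+mc(\dot h+\partial_r\dot h).
\end{equation*}
By \eqref{trace}, the variation of $\mathcal N$ is therefore $\partial_r^m\phi+\kappa c\,\dot h=\mathcal B\phi$.
Up to the isomorphism $\Psi_t$, the linearization of \eqref{system-od} is thus the problem of Lemma \ref{lem-linear}.

The implicit function theorem applies as in Section \ref{sec-ball}.
For $\sigma=0$ the function $v$ is radial, $h$ is constant and $\gamma=0$.
In particular, both $\gamma$ and
\begin{equation*}
 H(t,F,\sigma):=\int_{\partial\B}hY_2\,dS
\end{equation*}
vanish at $\sigma=0$.
At $(t,f_t,0)$ their derivatives are
\begin{equation*}
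 \partial_\sigma\gamma=\dot\gamma_t=Q_t(\phi_t),\qquad\partial_\sigma H=-\frac1c\int_{\partial\B}(\partial_r^{m-1}\phi_t)Y_2\,dS.
\end{equation*}
These two numbers cannot both vanish.
Indeed, if the second is zero, then $0\neq\phi_t\in X_2\cap H_0^m$, and the first is positive by Proposition \ref{prop-spectrum} (iii).

Choose the polynomials $P_t$ sufficiently close to $f_t$, and $\sigma\neq0$ sufficiently small.
By continuity and compactness, $\gamma(t,P_t,\sigma)/\sigma$ and $H(t,P_t,\sigma)/\sigma$ have no common zero in $[0,T]$.
By \eqref{signs}, the first of them has a zero $t$.
For this $t$, the function $u=v\circ\Phi_h^{-1}$ solves $(-\Delta)^mu=f(u)$ in $\Omega:=\Omega_h$, with $f$ as in \eqref{polynomial}, and satisfies \eqref{dirichlet} and \eqref{od}.
Since $H\neq0$, the function $h$ is not constant on $\partial\B$.
The domain $\Omega$ is symmetric about the origin, so it is not a ball.

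Finally, $\|v-u_t\|_{\mathcal V}$, $\|h\|_{\mathcal H}$ and $|f(0)-1|$ can be made arbitrarily small.
Then $\|h\|_{C^k(\partial\B)}<\varepsilon$, the domain $\Omega$ is strictly convex, and $f(0)>0$.
The argument at the end of Section \ref{sec-ball} gives $v>0$ in $\B$, that is, $u>0$ in $\Omega$.
\end{proof}

\end{document}
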